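\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbb J}
\newcommand{\Rr}{\mathfrak R}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Sharp $L^p$-$L^q$ estimates]{Sharp $L^p$-$L^q$ estimates for the Oseen operator around a steady flow exterior to a translating and rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Navier--Stokes equations linearized around a steady flow outside a translating and rotating obstacle in $\R^3$. For small flows we determine, from above and from below, the $L^p$-$L^q$ norms of the semigroup and of its gradient. The bounds are uniform in the two velocities of the obstacle, either of which may vanish, and the smallness condition is independent of $p$ and $q$. The norms are governed by a weight which depends on the net force and changes its exponent at the length scales of rotation and of translation. The same law holds for large flows (assumed small at infinity when there is no translation) if and only if the generator has no eigenvalue in the closed right half-plane.
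\end{abstract}
\maketitle

\section{Introduction}

Let a rigid body move through a viscous incompressible fluid with constant velocity $\Rr e_1$ and constant angular velocity $\omega e_1$. Seen from the body, the fluid occupies a fixed exterior domain $\Omega\subset\R^3$ of class $C^3$, and a steady flow solves
\begin{equation}\label{S}
\begin{gathered}
L_{\Rr,\omega}w+w\cdot\nabla w+\nabla\theta=f,\qquad \Div w=0,\\
L_{\Rr,\omega}=-\Delta-\Rr\partial_1-\omega\big((e_1\times x)\cdot\nabla-e_1\times\big).
\end{gathered}
\end{equation}
We suppose that the body and the support of $f$ lie in a ball $B_R$, $R\ge1$. Thus a \emph{steady flow} will mean a solenoidal $w\in W^{1,\infty}(\Omega)$ solving \eqref{S} with $f=0$ for $|x|>R$. Its boundary values are arbitrary. A disturbance $u$ of $w$ obeys
\begin{equation}\label{NL}
\left\{\begin{aligned}
&\partial_tu+L_{\Rr,\omega}u+B_wu+u\cdot\nabla u+\nabla\pi=0,\quad \Div u=0,\\
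&u|_{\partial\Omega}=0,\quad u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $B_wu=\Div(w\otimes u+u\otimes w)$. Let $T(t)$ be the semigroup of the linear part of \eqref{NL}. The stability theory of $w$ rests on the estimates
\begin{equation}\label{std}
\|\nabla^kT(t)f\|_q\le Ct^{-\frac k2-\frac32(\frac1p-\frac1q)}\|f\|_p,\qquad t>0,\quad k=0,1 .
\end{equation}

For $w=0$ they are due to Iwashita \cite{Iw} ($\Rr=\omega=0$), Kobayashi--Shibata \cite{KS} ($\omega=0$), Hishida--Shibata \cite{HS} ($\Rr=0$) and Shibata \cite{Sh08}. Hishida \cite{H18,H20} proved them for time-dependent rigid motions, with uniform constants, for $q\le\infty$ if $k=0$ and $q\le3$ if $k=1$. Asami \cite{As} has recently added weights.

For $w\ne0$ and $\Rr=0$ the flow decays in general like $|x|^{-1}$, so that $B_w$ scales like the Laplacian. Borchers--Miyakawa \cite{BM} ($\omega=0$) and Hishida--Shibata \cite{HS} obtained the expected decay of disturbances in $L^q$, $q<\infty$, under a smallness condition depending on $q$. In $L^\infty$, Koba \cite{Ko} and Takahashi \cite{Ta} reached the rate $t^{-1/2+\varepsilon}$.

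For $0<\Rr_*\le|\Rr|\le\Rr^*$ and $|\omega|\le\omega^*$, Li--Miao--Zheng \cite{LMZ} considered steady flows with the wake bound
\begin{equation}\label{wake}
|\nabla^kw|\le\eta(1+|x|)^{-1-\frac k2}\big(1+|\Rr||x|+\Rr x_1\big)^{-\frac12+\varepsilon},\qquad k=0,1,
\end{equation}
for suitable $\varepsilon\in(0,\frac12)$. Their main theorem gives \eqref{std} for $T$ and $T^*$, with $q<\infty$ if $k=0$ and $q\le3$ if $k=1$, when $\eta$ is small in terms of $p,\Rr_*,\Rr^*,\omega^*$. For large flows with $\Rr\neq0=\omega$, Sazonov \cite{Sa1,Sa2} derived decay from the absence of unstable and neutral eigenvalues. Galdi--Neustupa \cite{GN} showed that spectral instability implies nonlinear instability for a rotating body.

We improve the theorem of \cite{LMZ} by finding the actual size of the norms in \eqref{std}, as functions of $t$, $\Rr$, $\omega$ and $w$ simultaneously.

\subsection{Notations}
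We write $\|\cdot\|_q$ and $\|\cdot\|_{q,r}$ for the Lebesgue and Lorentz norms, $\J^p$ for the closure of $C^\infty_{0,\sigma}$ in $L^p$, $P$ for the Helmholtz projection, and $\|\cdot\|_{p\to q}$ for the operator norm from $\J^p$ to $L^q$. The domain is $\Omega$ or $\R^3$. Further, $p'=p/(p-1)$, $\la x\ra=1+|x|$, $n=x/|x|$, $a_n=a\cdot n$ and $\D\psi=\nabla\psi+(\nabla\psi)^T$, so that $B_w^*\psi=-(\D\psi)w$.

The generator of $T$ is $-\mathcal L=-P(L_{\Rr,\omega}+B_w)$. Its domain consists of the $u\in\J^p\cap W^{2,p}\cap W^{1,p}_0$ with $\omega(e_1\times x)\cdot\nabla u\in L^p$; see \cite{Sh10,LMZ}. In $\R^3$, $\Gamma(x,t)$ is the kernel of $e^{t\Delta}P$, $\Gamma_1=\Gamma(\cdot,1)$, and $E=\int_0^\infty\Gamma\,dt$ is the Stokes tensor. Recall that $|\nabla^k\Gamma|\lesssim(|x|+\sqrt t)^{-3-k}$. If $O(s)$ is the rotation by the angle $s$ about $e_1$, then $-L_{\Rr,\omega}$ generates
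\[
S(t)=Q(t)e^{t\Delta},\qquad Q(t)f(x)=O(\omega t)^Tf\big(O(\omega t)x+\Rr te_1\big).
\]
The operators $Q(t)$ preserve all Lorentz norms and commute with $e^{s\Delta}$ and $P$.

\subsection{Main results}
The net force of $w$ is the momentum flux
\[
b=\int_{|x|=\rho}\big[-\partial_nw+\theta n+w_nw-\Rr n_1w+\omega w_n\,e_1\times x\big]\,dS ,
\]
which is independent of $\rho>R$. In Lemma \ref{L-A} we attach to every small vector $b$ an exponent, depending only on $|b|$,
\begin{equation}\label{lambda}
\lambda(b)=\frac{7|b|^2}{3840\pi^2}+O(|b|^3).
\end{equation}
With $r_0=1$ and $1/0=\infty$, put
\begin{equation}\label{scales}
\begin{gathered}
r_2=\max(r_0,|\Rr|^{-1}),\quad r_1=\min\big(r_2,\max(r_0,|\omega|^{-1/2})\big),\quad r_3=\infty,\\
b_0=b,\qquad b_1=(b\cdot e_1)e_1,\qquad b_2=0 .
\end{gathered}
\end{equation}
Let $\Lambda(\rho)$ be the continuous function which equals $1$ for $\rho\le r_0$ and is proportional to $\rho^{\lambda(b_j)}$ on $(r_j,r_{j+1})$. Define
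\begin{gather*}
\Theta(x,t)=\frac{\Lambda(\sqrt t)}{\Lambda(\min(|x|,\sqrt t))},\qquad
N^0_q(t)=\|\Theta(\cdot,t)\|_{L^q(B_{\sqrt t})},\\
N^1_q(t)=\big\||x|^{-1}\Theta(\cdot,t)\big\|_{L^q(B_{\sqrt t})}\ \ (q<3),\qquad N^1_q(t)=\Lambda(\sqrt t)\ \ (q\ge3).
\end{gather*}
Throughout, $1<p<\infty$, $p\le q\le\infty$, $k\in\{0,1\}$ and $(k,q)\neq(1,\infty)$.

\begin{theorem}\label{TH1}
Let $|\Rr|+|\omega|\le M$. There are $\eta>0$ and $t_0\ge2$, depending only on $\Omega,R,M$, such that for every steady flow with
\begin{equation}\label{small}
\la x\ra|w|+|\nabla w|\le\eta
\end{equation}
and all $t\ge t_0$,
\begin{align}
\|\nabla^kT(t)\|_{p\to q}&\asymp t^{-\frac3{2p}}N^k_q(t),\label{main}\\
\|\nabla^kT^*(t)\|_{p\to q}&\lesssim t^{-\frac k2-\frac3{2q'}}N^0_{p'}(t)\qquad(q\le3\text{ if }k=1).\label{main*}
\end{align}
For $t\le t_0$ both semigroups satisfy \eqref{std}. All constants depend only on $\Omega,R,M,p,q$.
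\end{theorem}

Let $b_\infty=0$ if $\Rr\ne0$, $b_\infty=b_1$ if $\Rr=0\ne\omega$, and $b_\infty=b$ if $\Rr=\omega=0$. Set $\alpha=\lambda(b_\infty)$. For large $\rho$, $\Lambda(\rho)$ is a multiple of $\rho^\alpha$, and evaluating $N^k_q$ gives the following.

\begin{corollary}\label{Cor}
Let $w$ be as in Theorem \ref{TH1}.

{\rm(i)} If $b_\infty=0$, in particular if $\Rr\ne0$, then $T$ and $T^*$ satisfy \eqref{std} for $k=0$, $q\le\infty$ and for $k=1$, $q\le3$, with $C\lesssim\Lambda(\infty)$. For $T$ and $(k,q)=(0,\infty)$ or $(1,3)$, the best constant is comparable to $\Lambda(\infty)$. For instance,
\[
\Lambda(\infty)=|\omega|^{-\lambda(b)/2}\big(|\omega|^{1/2}/|\Rr|\big)^{\lambda(b_1)}\qquad\text{if }0<|\Rr|\le|\omega|^{1/2}\le1 .
\]

{\rm(ii)} If $b_\infty\ne0$, then $T$ satisfies \eqref{std} if and only if $q<3/(k+\alpha)$.
\end{corollary}

\begin{remark}\rm
Condition \eqref{wake} implies \eqref{small}, with $2\eta$ in place of $\eta$. Hence the theorem of \cite{LMZ} holds for steady flows without a wake hypothesis, up to $q=\infty$, and with a threshold independent of $p$ and $\Rr_*$. On the other hand, its endpoint constants blow up like a power of $|\Rr|$ along any family of flows for which $\Rr\to0$ and $b\cdot e_1$ stays away from zero. Unlike \cite{LMZ}, we use the equation satisfied by $w$ and not only its size.
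\end{remark}

If the constants may depend on the flow, smallness can be replaced by a necessary and sufficient condition.

\begin{theorem}\label{TH2}
Let $|\Rr|+|\omega|\le M$. There is $\eta=\eta(\Omega,M)>0$ with the following property. Let $w$ be a steady flow of any size such that
\[
w\in L^3(\Omega)\quad\text{if }\Rr\ne0,\qquad\limsup_{|x|\to\infty}|x||w|\le\eta\quad\text{if }\Rr=0 ,
\]
and take $\Lambda(\rho)=\max(1,\rho)^\alpha$. Then \eqref{main} holds for all $p,q,k$, with $t_0$ and constants depending on $w,\Rr,\omega$, if and only if $-\mathcal L$ has no eigenvalue $\mu$ with $\operatorname{Re}\mu\ge0$ in the complexification of $\J^6(\Omega)$.
\end{theorem}

For $\Rr\ne0$, Leray solutions belong to $L^3$ by \cite{GK1}. Flows with $\Rr=0$ which are large at infinity are not covered. Our last result concerns \eqref{NL}.

\begin{theorem}\label{TH3}
Let $w$ be as in Theorem \ref{TH1}. There is $\delta_*=\delta_*(\Omega,R,M)>0$ such that for $u_0\in\J^3$ with $\|u_0\|_3\le\delta\le\delta_*$, problem \eqref{NL} has a mild solution $u\in C_b([0,\infty);\J^3)$, unique among those for which $\sup t^{5/16}\|u(t)\|_8$ is small. It satisfies $\|u(t)\|_3\to0$ and, for $t\ge t_0$ and $3\le q\le\infty$,
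\[
\|u(t)\|_q\lesssim\delta t^{-1/2}N^0_q(t),\qquad\sup_{\|u_0\|_3\le\delta}\|u(t)\|_\infty\asymp\delta t^{-1/2}\Lambda(\sqrt t).
\]
The same holds, with $\delta_*$ and the constants depending on the flow, under the equivalent conditions of Theorem \ref{TH2}.
\end{theorem}

Let us sketch the proof of Theorem \ref{TH1}. For $r_j<|x|<r_{j+1}$ the flow is close to the Landau solution with force $b_j$, and the errors are summable over dyadic scales. This is a uniform version of the asymptotics of Korolev--\v Sver\'ak \cite{KoS} and Farwig--Hishida \cite{FH}. We then follow the adjoint fundamental solution in self-similar variables, in the spirit of Gallay--Wayne \cite{GW}. It is controlled by a vector $m\in\R^3$, its mass, which solves a linear differential equation in $\log t$ up to an integrable error. This produces $\Theta$. The obstacle is restored by a cut-off argument as in \cite{Iw,KS,LMZ}, for which a fixed compact range of exponents is enough.

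The computation behind \eqref{lambda} is the counterpart of the term $\mathrm{Re}^2\log\mathrm{Re}$ in the formal drag expansions of Proudman--Pearson \cite{PP} and Brenner--Cox \cite{BC}. Formula \eqref{main} resembles the one known for heat semigroups with inverse-square potentials \cite{IIY}, with $1/\Lambda$ in the role of the positive harmonic function.

The paper is organized as follows. Section 2 describes the steady flow, and Section 3 treats the whole space. Theorems \ref{TH1}, \ref{TH2} and \ref{TH3} are proved in Sections 4, 5 and 6. Three auxiliary lemmas of a known type are proved in Section 7.

\section{The steady flow at large distance}

The Landau solution $U_b$ is the solenoidal field
\[
U_b=\frac2{|x|}\Big[\Big(\frac{a^2-1}{(a-z)^2}-1\Big)n+\frac{b/|b|-zn}{a-z}\Big],\qquad z=\frac{b_n}{|b|},
\]
where $a>1$ is given by $|b|=16\pi\big(a+\frac{a^2}2\log\frac{a-1}{a+1}+\frac{4a}{3(a^2-1)}\big)$, and $U_0=0$. It solves $-\Delta U_b+P\Div(U_b\otimes U_b)=P(b\delta_0)$, $\delta_0$ being the Dirac mass; see \cite{KoS}. For orthogonal $O$ we have $OU_b(O^Tx)=U_{Ob}(x)$. With $\beta=b/8\pi$, expansion in $1/a$ gives $U_b=U^{(1)}+U^{(2)}+O(|b|^3/|x|)$, where
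\begin{equation}\label{U12}
U^{(1)}=\frac{\beta+\beta_nn}{|x|},\qquad U^{(2)}=\frac{(2\beta_n^2-|\beta|^2)n+\beta_n\beta}{2|x|}.
\end{equation}

For $1<r<3$ put $|W|_r=\|\nabla W\|_{r,\infty}+\|W\|_{3r/(3-r),\infty}$. From now on we allow any $r_0\ge1$ in \eqref{scales}, and we consider the following conditions on $W\in W^{1,\infty}(\R^3)$. We do not require $\Div W=0$.
\begin{itemize}
\item[(W1)] $|W|_{3/2}\lesssim\eta$ and $\|W\|_{6,\infty}\lesssim\eta r_0^{-1/2}$. If $r_0<r_2$, also $|W|\lesssim\eta/|x|$.
\item[(W2)] Whenever $r_j<r_{j+1}$, we have $|b_j|\lesssim\eta$ and
\[
W=U_{b_j}+W'+W'',\qquad|W'|_{4/3}\lesssim\eta r_j^{1/4},\qquad|W''|_2\lesssim\eta r_{j+1}^{-1/2}.
\]
\end{itemize}
Fix a smooth radial $\zeta$ with $\zeta=0$ in $B_1$ and $\zeta=1$ outside $B_2$, and let $W=\zeta(\cdot/R_1)w$.

\begin{lemma}\label{L-W}
Let $\eta$ be small.

{\rm(i)} Under \eqref{small}, {\rm(W1)} and {\rm(W2)} hold with $r_0=1$, $R_1=2R$ and constants depending on $R,M$.

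{\rm(ii)} For the flows of Theorem \ref{TH2} they hold with absolute constants, for suitable $r_0$ and $R_1$.
\end{lemma}

\begin{proof}
\textbf{Step 1. An integral equation.} Assume \eqref{small}, and normalize $\theta$ to have mean zero on $B_{2R_1}\setminus B_{R_1}$. There $\|\theta\|_4\lesssim\|\nabla\theta\|_{W^{-1,4}}\lesssim\eta$. Hence
\begin{equation}\label{eqW}
L_{\Rr,\omega}W+\Div(W\otimes W)+\nabla(\zeta(\cdot/R_1)\theta)=h,
\end{equation}
where $h$ is supported in $\overline{B_{2R_1}}$ and $\|h\|_4\lesssim\eta$. Integration over a large ball gives $\int h=b+b'$, with $b'=-\omega\int(e_1\times x)\Div W\,dx$. So $b'\perp e_1$, $|b'|\lesssim\eta|\omega|$ and $|b|\lesssim\eta$.

Write $\cS=\int_0^\infty S(s)P\,ds$. For $\phi\in C^\infty_{0,\sigma}$, the field $S(s)^*\phi$ is the curl of a Schwartz field, so we may test \eqref{eqW} with it. Integrating in $s$ and using $W\in L^4$, we get $PW=\cS[h-\Div(W\otimes W)]$. Let $U=U_{b_j}$ and $Z_s=-\Delta e^{s\Delta}U$. Then $U=\int_0^\infty Z_s\,ds$ and $\cS[b_j\delta_0-\Div(U\otimes U)]=\int_0^\infty Q(s)Z_s\,ds$. Therefore $Y=W-U$ solves
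\begin{gather*}
Y+\cS\Div(W\otimes Y+Y\otimes U)=X'+X'',\\
X'=(I-P)W+\cS(h-b_j\delta_0),\qquad X''=\int_0^\infty(Q(s)-I)Z_s\,ds .
\end{gather*}
By Lemma \ref{L-S}, the operator on the left is inverted by a Neumann series in the norms $|\cdot|_{4/3}$ and $|\cdot|_2$, and also in $L^{12/5,\infty}+L^{6,\infty}$, which contains $Y$. So (W2) follows from
\[
|X'|_{4/3}\lesssim\eta r_j^{1/4},\qquad|X''|_2\lesssim\eta r_{j+1}^{-1/2}.
\]

\textbf{Step 2. The bound for $X''$.} It vanishes for $j=2$. For $j\le1$ we have $Z_s=s^{-3/2}Z_1(\cdot/\sqrt s)$, $|\nabla^iZ_1|\lesssim\eta\la x\ra^{-3-i}$ and $|\Rr|\le1/r_{j+1}$. If $j=0$, then $|\omega|\le r_1^{-2}$. If $j=1$, rotations about $e_1$ fix $Z_s$. In both cases
\[
|(Q(s)-I)Z_s|_2\lesssim\eta s^{-5/4}\min(1,\sqrt s/r_{j+1}),
\]
and we integrate in $s$.

\textbf{Step 3. The bound for $X'$.} Since $(I-P)W=\nabla\Delta^{-1}\Div W$, we have $|(I-P)W|_{4/3}\lesssim\eta$. Next, $h-(b+b')\delta_0=\Div F$, where $F=\nabla\Delta^{-1}(h-(b+b')\delta_0)$ satisfies $|F|\lesssim\eta|x|^{-2}\la x\ra^{-1}$. Its contribution is $O(\eta)$ by Lemma \ref{L-S}. There remains
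\[
\cS(a\delta_0)=\int_0^\infty\Gamma(x+\Rr se_1,s)\,O(\omega s)^Ta\,ds,\qquad a=b+b'-b_j .
\]
For $j\le1$ we have $a\perp e_1$, and $a=0$ if $\omega=0$. Thus $O(\omega s)^Ta$ has a primitive of size $|a|/|\omega|$. The norms $|\cdot|_{4/3}$ of $\Gamma,\nabla\Gamma,\partial_s\Gamma$ are multiples of $s^{-7/8},s^{-11/8},s^{-15/8}$. Integration by parts on $s>\tau$ gives
\[
|\cS(a\delta_0)|_{4/3}\lesssim|a|\tau^{1/8}\Big(1+\frac{1+|\Rr|\sqrt\tau}{|\omega|\tau}\Big).
\]
For $j=0$ take $\tau=1$ and use $a=b'$. For $j=1$ take $\tau=r_1^2$, so that $|\omega|\tau\ge1$ and $|\Rr|\sqrt\tau\le1$.

For $j=2$ we have $|\nabla\cS(a\delta_0)(x)|\lesssim|a|\Rr^2I(\Rr x)$, where $I(x)=\int_0^\infty(s+|x+se_1|^2)^{-2}ds$. Let $d=|x_1|+x_2^2+x_3^2$. If $d\le1$, then $s+|x+se_1|^2\gtrsim s+|x|^2$ and $I\lesssim|x|^{-2}$. If $d\ge1$, then $s+|x+se_1|^2\gtrsim d+(x_1+s)^2$ and $I\lesssim d^{-3/2}$. The set $\{d<\tau\}$ has measure $C\tau^2$, so $I\in L^{4/3,\infty}$. By scaling and Sobolev's inequality, $|\cS(a\delta_0)|_{4/3}\lesssim\eta|\Rr|^{-1/4}\le\eta r_2^{1/4}$. This proves (W2).

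Let $\epsilon(\rho)=\rho^2|\nabla W|^*(\rho^3)$, where $*$ denotes the decreasing rearrangement. Condition (W2) gives
\begin{equation}\label{eps}
\epsilon(\rho)\lesssim|b_j|+\eta(r_j/\rho)^{1/4}+\eta(\rho/r_{j+1})^{1/2},\qquad r_j<\rho<r_{j+1}.
\end{equation}
Together with \eqref{small} this yields $\sup\epsilon\lesssim\eta$, and (W1) follows.

\textbf{Step 4. Proof of (ii).} First cut off at a radius so large that the resulting field $W_0$ has $\|W_0\|_{3,\infty}\lesssim\eta$. If $\Rr=0$, test \eqref{eqW} with $\phi(x/\rho)$, where $\rho$ is large and $\phi\in C^\infty_{0,\sigma}$ is constant near the origin; when $\omega\ne0$ take $\phi$ axisymmetric and equal to $e_1$ near the origin. The rotation term drops out, and we get $|b_\infty|\lesssim\eta$. Now apply Steps 1--3 on the unbounded interval $(r_j,\infty)$, where $X''=0$. They give $W_0=U_{b_\infty}+Y$ with $|Y|_{4/3}<\infty$, because the smallness of $h$ is not needed for the Neumann series. For large $R_1$,
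\[
W-U_{b_\infty}=\zeta(\cdot/R_1)Y-(1-\zeta(\cdot/R_1))U_{b_\infty},\qquad|W-U_{b_\infty}|_{4/3}\lesssim|Y|_{4/3}+|b_\infty|R_1^{1/4}.
\]
Outside a ball $Y$ and $\nabla Y$ are bounded, so there $Y\in L^3\cap L^6$ and $\nabla Y\in L^{3/2}$. Hence $|W|_{3/2}\lesssim\eta$ for large $R_1$. Choose $r_0$ larger than the finite numbers among $|\Rr|^{-1}$ and $|\omega|^{-1/2}$, and such that $|Y|_{4/3}\le\eta r_0^{1/4}$. If $\Rr=0$, take $R_1=r_0$, both large. If $\Rr\ne0$, then $r_2=r_0$, and we take $R_1$ so large that also $\|W\|_6\le\eta r_0^{-1/2}$.
\end{proof}

We take $\eta$ so small that the exponents $\lambda(b_j)$ which occur lie in $[0,\frac18]$. Then, for $t\ge1$,
\begin{equation}\label{N}
N^k_q(2t)\asymp N^k_q(t),\qquad t^{\frac3{2q}-\frac k2}+\Lambda(\sqrt t)\lesssim N^k_q(t)\lesssim t^{\max(\frac3{2q}-\frac k2,\frac14)},
\end{equation}
and $N^0_q(t)\asymp t^{3/(2q)}$ for $q\le12$.

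\section{The problem in $\R^3$}

In this section $W$ satisfies (W1) and (W2), and $G(t)$ is the semigroup generated by $-P(L_{\Rr,\omega}+B_W)$ in $\J^p(\R^3)$. Here and in Section 4, the smallness required of $\eta$ does not depend on $r_0$, $R_1$ or the $W^{1,\infty}$ norms of $W$ and $w$. From Proposition \ref{P-G} on, the constants may depend on these quantities.

\subsection{Self-similar solutions around a Landau flow}
Put $[g]_{r,\nu}=\sup_z\la z\ra^\nu\|g\|_{L^{r,\infty}(B_1(z))}$. These norms obey H\"older's inequality, with the weights adding up, and $\|g\|_1\lesssim[g]_{r,\nu}$ if $r>1$ and $\nu>3$. For a family of fields $g(\tau)$, $\tau\le0$, put
\begin{gather*}
[g]^\sharp_{r,\nu}=\sup_{\tau\le0}e^{\tau/8}[g(\tau)]_{r,\nu},\\
\K g(y)=\int_0^1\!\!\int\big[\Gamma(y-\sqrt sz,1-s)-\Gamma(y,1)\big]g(\log s)(z)\,dz\,\frac{ds}s .
\end{gather*}
The gradient $\nabla\K g$ is defined by differentiating the kernel. We write $\K^\circ$ for the same operator with the heat kernel $\Gamma^\circ$ in place of $\Gamma$.

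\begin{lemma}\label{L-K}
We have
\[
[\nabla\K g]_{6,4}+[\K^\circ g]_{\infty,4}\lesssim[g]^\sharp_{2,4},\qquad[\nabla\K g]_{3,7/2}\lesssim[g]^\sharp_{3/2,7/2}.
\]
The same bounds hold when the integrands are replaced by their absolute values.
\end{lemma}

\begin{proof}
Let $\kappa$ be $\nabla\Gamma$ or $\Gamma^\circ$, and normalize $[g]^\sharp_{\ell,\nu}=1$, where $(\ell,\nu)=(2,4)$ or $(\frac32,\frac72)$.

Let $s<\frac12$. For $|z|\le s^{-1/2}$ the difference of the kernels is $O(\sqrt s\la z\ra\la y\ra^{-4})$, and the integral of $\la z\ra|g(\log s)|$ over this ball is $O(s^{-1/8-1/4})$. For $|z|>s^{-1/2}$, the image of the measure $|g(\log s)|dz$ under $z\mapsto\sqrt sz$ gives mass $O(s^{(\nu-3)/2-1/8}\la z'\ra^{-\nu})$ to each ball $B_1(z')$. Here we bound the two kernels separately and use $\la\cdot\ra^{-4}*\la\cdot\ra^{-\nu}\lesssim\la\cdot\ra^{-\nu}$. In both cases the inner integral is $O(s^{1/8}\la y\ra^{-\nu})$, which is integrable against $ds/s$.

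Let $s>\frac12$ and $y\in B_1(z')$. The term $\kappa(y,1)$ and the part $\sqrt sz\notin B_2(z')$ are $O(\la z'\ra^{-\nu})$ by the same convolution bound. The part $\sqrt sz\in B_2(z')$ is the convolution of $\kappa(\cdot,1-s)$ with a function whose $L^{\ell,\infty}$ norm is $O(\la z'\ra^{-\nu})$. For $\kappa=\nabla\Gamma$ apply Lemma \ref{L-M} with $\frac1r=\frac1\ell-\frac13$. For $\kappa=\Gamma^\circ$ use $\|e^{\tau\Delta}f\|_\infty\lesssim\tau^{-3/4}\|f\|_{2,\infty}$.
\end{proof}

\begin{lemma}\label{L-A}
For small $b$ there are a linear map $Y$ from $\R^3$ to vector fields, with $[Ya]_{3/2,7/2}\lesssim|b||a|$, and a matrix $A=A(b)$ such that
\begin{equation}\label{fix}
Ya=\D\big(\Gamma_1a+\K[\tau\mapsto Ye^{\tau A}a]\big)U_b,\qquad Aa=\int Ya\,dy .
\end{equation}
The matrix $A$ is a scalar on $\R b$ and a scalar on $b^\perp$, and
\begin{equation}\label{A}
A=\frac1{120}\big(7|\beta|^2I-31\beta\otimes\beta\big)+O(|b|^3),\qquad\beta=\frac b{8\pi}.
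\end{equation}
\end{lemma}

We \emph{define} $\lambda(b)/2$ to be the eigenvalue of $A$ on $b^\perp$. By \eqref{A} it is the largest eigenvalue, and \eqref{lambda} holds.

\begin{proof}
Regard $A$ as a function of $Y$. If $|A|,|\tilde A|\le\frac1{32}$, then $|e^{\tau A}-e^{\tau\tilde A}|\le|\tau|e^{|\tau|/32}|A-\tilde A|$. By Lemma \ref{L-K} and $[U_b]_{3,0}\lesssim|b|$, the right side of \eqref{fix} maps a ball of radius $C|b|$ into itself, with Lipschitz constant $O(|b|)$. This gives $Y$. By uniqueness, $A(Ob)=OA(b)O^T$ for every orthogonal $O$, which gives the form of $A$.

Let $g_1=\D(\Gamma_1a)U^{(1)}$. This field is odd, so $\int g_1=0$. Also $[Ye^{\tau A}a-g_1]^\sharp_{3/2,7/2}\lesssim|b|^2|a|$. Hence, for unit vectors $a,c$,
\begin{equation}\label{A2}
c\cdot Aa=\int c\cdot\D(\Gamma_1a)U^{(2)}+\int c\cdot\D(\K g_1)U^{(1)}+O(|b|^3).
\end{equation}
Put $\xi(x,\tau)=-c\cdot\nabla e^{\tau\Delta}U^{(1)}(x)$. It is odd in $x$, and $|\xi|\lesssim|x|(|x|^2+\tau)^{-3/2}$. Since $\Div U^{(1)}=0$, integration by parts gives
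\[
\int c\cdot\D_y\big(\Gamma(y-x,\tau)d\big)U^{(1)}(y)\,dy=d\cdot\xi(x,\tau),\qquad d\in\R^3 .
\]
By Fubini's theorem and $\xi(\sqrt sz,1-s)=s^{-1}\xi(z,s^{-1}-1)$, the second integral in \eqref{A2} equals $\int g_1\cdot v$, where $v=\int_0^\infty\xi(\cdot,\tau)\,d\tau$. The field $v$ is bounded and odd, and $\Delta v=c\cdot\nabla U^{(1)}$. Since $\Delta[|x|(3\beta-\beta_nn)]=4U^{(1)}$, Liouville's theorem gives
\[
v=\tfrac14c\cdot\nabla\big[|x|(3\beta-\beta_nn)\big]=\tfrac14\big[3c_n\beta-\beta_nc-(c\cdot\beta)n+c_n\beta_nn\big].
\]
By the scaling of $\Gamma$,
\[
\int_0^\infty\rho\,\D(\Gamma_1a)(\rho n)\,d\rho=\tfrac12\D(Ea)(n)=\frac{a_n}{8\pi}(I-3n\otimes n).
\]
On the unit sphere, \eqref{U12} gives
\begin{align*}
c\cdot(I-3n\otimes n)U^{(2)}&=\tfrac12\big[(2|\beta|^2-7\beta_n^2)c_n+\beta_n\,c\cdot\beta\big],\\
v\cdot(I-3n\otimes n)U^{(1)}&=\tfrac14\big[(3|\beta|^2-14\beta_n^2)c_n+3\beta_n\,c\cdot\beta\big].
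\end{align*}
Therefore, in polar coordinates,
\[
c\cdot Aa=\frac1{32\pi}\int_{S^2}a_n\big[(7|\beta|^2-28\beta_n^2)c_n+5\beta_n\,c\cdot\beta\big]\,dS+O(|b|^3).
\]
The spherical means of $a_nc_n$ and $a_nc_n\beta_n^2$ are $\frac13a\cdot c$ and $\frac1{15}\big(|\beta|^2a\cdot c+2(a\cdot\beta)(c\cdot\beta)\big)$. Since $\frac73-\frac{28}{15}=\frac7{15}$ and $\frac53-\frac{56}{15}=-\frac{31}{15}$, we obtain \eqref{A}.
\end{proof}

\subsection{A pointwise estimate}
Let $\mathsf p_t(x)=t^{1/2}(t+|x|^2)^{-2}$ and $\mathcal M_tf=\mathsf p_t*|Q(t)f|$. By Young's inequality, $\|\mathcal M_tf\|_q\lesssim t^{-\frac32(\frac1p-\frac1q)}\|f\|_p$.

\begin{proposition}\label{P-pt}
If $\eta$ is small, then for $f\in\J^p(\R^3)$, $x\in\R^3$ and $t>0$,
\begin{equation}\label{pt1}
|G(t)f(x)|\lesssim\Theta(x,t)\mathcal M_tf(x).
\end{equation}
If $e$ is a unit vector orthogonal to $b$ and $e_1$, then
\begin{equation}\label{pt2}
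\big|e\cdot G(t)f(x)-\Theta(x,t)\,e\cdot S(t)f(x)\big|\lesssim\eta\,\Theta(x,t)\mathcal M_tf(x).
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1. The adjoint kernel.} Fix $x_0$ and an arbitrary unit vector $e$. With $V(x,t)=(Q(t)W)(x_0+x)$, consider
\begin{equation}\label{psi}
\psi(t)=\Gamma(t)e+\int_0^t\Gamma(t-s)*\big((\D\psi)V\big)(s)\,ds .
\end{equation}
We have $|\nabla\Gamma(t)|\lesssim t^{-1/2}\mathsf p_t$. Also $\mathsf p_{t-s}*\mathsf p_s\lesssim\mathsf p_t$, because $\mathsf p_t$ is a multiple of the Poisson kernel at height $\sqrt t$. As $V$ is bounded, the Picard series for \eqref{psi} converges, and $|\nabla\psi|\le Ct^{-1/2}\mathsf p_t$ on each bounded time interval. Since $Q((\D\chi)W)=(\D Q\chi)QW$ for every field $\chi$, this series is, term by term, the transpose of the perturbation series of $G$. That is,
\begin{equation}\label{dual}
e\cdot G(t)f(x_0)=\int\psi(x,t)\cdot(Q(t)f)(x_0+x)\,dx .
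\end{equation}
Put $\sigma=\log t$, $\rho=\sqrt t$, and
\begin{gather*}
\Psi(\sigma)(y)=\rho^3\psi(\rho y,t),\qquad\mathsf V(\sigma)(y)=\rho V(\rho y,t),\\
g=(\D\Psi)\mathsf V,\qquad m(\sigma)=e+\int_{-\infty}^\sigma\!\int g\,dy\,d\sigma'.
\end{gather*}
Then \eqref{psi} becomes
\begin{equation}\label{Psi}
\nabla\Psi(\sigma)=\nabla\Gamma_1m(\sigma)+\nabla\K[g(\sigma+\cdot)],\qquad m'=\int g\,dy .
\end{equation}

\textbf{Step 2. The mass controls the solution.} For $\phi\ge0$ write $\phi^\sharp(\sigma)=\sup_{\tau\le0}e^{\tau/8}\phi(\sigma+\tau)$, and define $\phi^\flat$ in the same way with $e^{\tau/16}$. Note that $(\phi^\sharp)^\sharp=\phi^\sharp$. The quantities absorbed below are finite by Step 1.

Since $[\mathsf V]_{3,0}\lesssim\eta$, we have $[g]_{2,4}\lesssim\eta[\nabla\Psi]_{6,4}$. Lemma \ref{L-K} and absorption give $[\nabla\Psi]_{6,4}\lesssim|m|^\sharp$, and hence $|m'|\le C\eta|m|^\sharp$. As long as $|m|^\sharp\le2|m|$, which is true near $-\infty$, we have $|m'|\le|m|/16$. Then $e^{\sigma/16}|m|$ is nondecreasing, so that $|m|^\sharp=|m|>0$. By continuity this holds for all $\sigma$, and
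\begin{equation}\label{rough}
[\nabla\Psi]_{6,4}\lesssim|m|,\qquad[g]^\sharp_{2,4}\lesssim\eta|m| .
\end{equation}
As $f$ is solenoidal, we may replace $\Gamma$ by $\Gamma^\circ$ on the right of \eqref{psi} when inserting it into \eqref{dual}. The rescaled kernel is then $\Gamma^\circ(\cdot,1)m+\K^\circ[g(\sigma+\cdot)]$, and Lemma \ref{L-K} gives
\begin{equation}\label{Gm}
\big|e\cdot G(t)f(x_0)-m(\sigma)\cdot S(t)f(x_0)\big|\lesssim\eta|m(\sigma)|\,\mathcal M_tf(x_0).
\end{equation}

\textbf{Step 3. The equation for the mass.} Let $|b_*|\lesssim\eta$, and let $Y,A$ correspond to $b_*$ by Lemma \ref{L-A}. Put $d(\sigma)=[\mathsf V(\sigma)-U_{b_*}]_{2,-1/2}$, which is $O(\eta)$. We claim that
\begin{equation}\label{ode}
|m'-Am|\lesssim d^\flat|m| .
\end{equation}
Let $Z=g-Ym$ and $\chi=[Z]_{3/2,7/2}$. Then $|m'-Am|=|\int Z|\lesssim\chi$. As $|A|\le\frac1{32}$, variation of constants gives
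\[
|m(\sigma+\tau)-e^{\tau A}m(\sigma)|\lesssim e^{|\tau|/8}\chi^\sharp(\sigma),\qquad\tau\le0 .
\]
By \eqref{fix} and \eqref{Psi},
\[
Z(\sigma)=(\D\Psi)(\mathsf V-U_{b_*})+\Big(\D\K\big[\tau\mapsto Z(\sigma+\tau)+Y\big(m(\sigma+\tau)-e^{\tau A}m(\sigma)\big)\big]\Big)U_{b_*}.
\]
Lemma \ref{L-K} and \eqref{rough} yield $\chi\lesssim d|m|+\eta\chi^\sharp$. Hence $\chi^\sharp\lesssim(d|m|)^\sharp\le d^\flat|m|$, where we used that $e^{\sigma/16}|m|$ is nondecreasing. This proves \eqref{ode}.

\textbf{Step 4. The choice of $b_*$.} Let $y_0=x_0/\rho+\Rr\rho e_1$. We divide the half-line $\rho>0$ into at most five intervals.

(a) For $\rho<r_0$ take $b_*=0$. By (W1), $d\lesssim\eta(\rho/r_0)^{1/2}$.

(b) For $r_0<\rho<\min(|x_0|,r_2)$ take $b_*=0$. Here $|\Rr|\rho\le1$ and $|\mathsf V|\lesssim\eta/|y+y_0|$. So
\[
d\lesssim\eta\sup_z\la z\ra^{-1/2}\la z+y_0\ra^{-1}\lesssim\eta(\rho/|x_0|)^{1/2}.
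\]

(c) For $\max(|x_0|,r_j)<\rho<r_{j+1}$, $j=0,1$, take $b_*=b_j$ and use (W2). The fields $W'$ and $W''$ contribute $O(\eta(r_j/\rho)^{1/4})$ and $O(\eta(\rho/r_{j+1})^{1/2})$. The Landau part of $\mathsf V$ is $U_{O(\omega t)^Tb_j}(y+y_0)$. The rotation has no effect if $j=1$, and contributes $O(\eta|\omega|t)=O(\eta\rho^2/r_1^2)$ if $j=0$. Finally, by homogeneity,
\[
\|U_{b_j}(\cdot+y_0)-U_{b_j}\|_2\lesssim\eta|y_0|^{1/2},\qquad|y_0|\le|x_0|/\rho+\rho/r_{j+1}.
\]

(d) For $\rho>r_2$ take $b_*=0$. By (W2), $d\lesssim\eta(r_2/\rho)^{1/4}$.

On each of these intervals $(\rho_-,\rho_+)$ we thus have $d\lesssim\eta(\rho_-/\rho)^{1/4}+\eta(\rho/\rho_+)^{1/4}$, while $d\lesssim\eta$ for $\rho<\rho_-$. Hence $d^\flat\lesssim\eta(\rho_-/\rho)^{1/8}+\eta(\rho/\rho_+)^{1/4}$, and the integral of $d^\flat\,d\sigma$ over the interval is $O(\eta)$.

\textbf{Step 5. Conclusion.} Let $A(\sigma)=A(b_*)$ with $b_*$ chosen as above. This matrix is symmetric, and its largest eigenvalue is $\mu(\sigma)=\frac d{d\sigma}\log\Theta(x_0,e^\sigma)$. By \eqref{ode}, $\tilde m=m/\Theta(x_0,e^\sigma)$ satisfies
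\[
|\tilde m'-(A-\mu)\tilde m|\le\varepsilon(\sigma)|\tilde m|,\qquad\int_\R\varepsilon\,d\sigma\lesssim\eta,\qquad\tilde m(-\infty)=e .
\]
Since $A-\mu\le0$, Gronwall's inequality gives $|\tilde m|\lesssim1$. If $e\perp b,e_1$, then $(A-\mu)e=0$ for all $\sigma$, so $|\tilde m-e|\lesssim\eta$. Now \eqref{pt1} and \eqref{pt2} follow from \eqref{Gm}.
\end{proof}

\subsection{$L^p$-$L^q$ estimates of $G(t)$ and $G^*(t)$}

\begin{proposition}\label{P-G}
For $p\ge2$ and $t\ge1$,
\[
\|G(t)f\|_{W^{1,\infty}}\lesssim t^{-\frac3{2p}}\Lambda(\sqrt t)\|f\|_p,\qquad\|\nabla^kG(t)f\|_q\lesssim t^{-\frac3{2p}}N^k_q(t)\|f\|_p .
\]
The same estimates hold for $G^*$ with $\Lambda$ replaced by $1$.
\end{proposition}

\begin{proof}
Let $\|f\|_p=1$ and $v(t)=G(t)f$. The case $k=0$ follows from \eqref{pt1} and \eqref{N}, because $\Theta=1$ outside $B_{\sqrt t}$. We have $\|\nabla S(\tau)Pg\|_\infty\lesssim\tau^{-7/8}\|g\|_4$ and $\|B_Wv\|_4\lesssim\|v\|_{W^{1,\infty}}$. So Duhamel's formula on $(t-\frac12,t)$ and Gronwall's inequality give the bound in $W^{1,\infty}$. It remains to treat $k=1$, and by Lemma \ref{L-B}(i) we may assume $t\ge2$.

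\textbf{Case 1: $q>3$.} Use Duhamel's formula for $S$ on $(t/2,t)$. The free term is at most $Ct^{-1/2}\|v(t/2)\|_q\lesssim t^{-3/(2p)}\Lambda(\sqrt t)$. Moreover,
\[
\|\nabla S(\tau)PB_Wv\|_q\lesssim\min\big(\tau^{-\frac12}\|W\|_{W^{1,q}},\ \tau^{-\frac32+\frac3{2q}}\|W\|_{3,\infty}\big)\|v\|_{W^{1,\infty}},
\]
and the minimum is integrable over $\tau>0$.

\textbf{Case 2: $2\le q\le3$.} Let $H$ be the semigroup generated by $-P(L_{\Rr,\omega}+W\cdot\nabla)$. It satisfies \eqref{std} for exponents in $[\frac{12}{11},6]$ by Lemma \ref{L-B}(iii). We have
\[
v(t)=H(t/2)v(t/2)-\int_{t/2}^tH(t-s)Pg(s)\,ds,\qquad|g|\lesssim|\nabla W||v| .
\]
The set $\mathcal E=B_{\sqrt t}\cup\{|\nabla W|>1/t\}$ has measure $O(t^{3/2})$. Outside it, $|g(s)|\lesssim t^{-1}\mathcal M_sf$. So this part of $g$ and the free term contribute $O(t^{-\frac12-\frac32(\frac1p-\frac1q)})$ to $\|\nabla v(t)\|_q$, which is admissible by \eqref{N}.

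On $\mathcal E$ we can write $g(s)=t^{-3/(2p)}\vartheta(s)F$, with $|\vartheta|\lesssim1$ and $F=\Theta(\cdot,t)|\nabla W|1_{\mathcal E}$. For fixed $\vartheta$, consider the linear map $F\mapsto\int_{t/2}^t\nabla H(t-s)P[\vartheta(s)F]\,ds$. By Lemma \ref{L-M} it is bounded from $L^{\ell,\infty}$ to $L^{r,\infty}$, $\frac1\ell=\frac1r+\frac13$, for $r$ in a neighbourhood of $[2,3]$. By interpolation it maps $L^{\ell,q}$ to $L^q$ when $\frac1\ell=\frac1q+\frac13$. Since $(F_1F_2)^*(2s)\le F_1^*(s)F_2^*(s)$,
\[
\|F\|_{\ell,q}^q\lesssim\Lambda(\sqrt t)^q\int_0^{C\sqrt t}\rho^{3-q}\Big(\frac{\epsilon(\rho)}{\Lambda(\rho)}\Big)^q\frac{d\rho}\rho,
\]
with $\epsilon$ as in \eqref{eps}. We have $\epsilon\lesssim\min(1,\rho^2)$, so for $q<3$ the right side is $O(N^1_q(t)^q)$. For $q=3$ the integral is bounded, by \eqref{eps} and because, for $b_j\ne0$,
\[
\int_{r_j}^{r_{j+1}}\frac{|b_j|^3}{\Lambda(\rho)^3}\frac{d\rho}\rho\le\frac{|b_j|^3}{3\lambda(b_j)}\lesssim|b_j| .
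\]

\textbf{The adjoint.} By Lemma \ref{L-B}(iii), $G^*$ satisfies \eqref{std} for exponents in $[\frac{12}{11},6]$. The Gagliardo--Nirenberg inequality extends this to $k=0$, $p\le6$, $q\le\infty$. For $p>6$ use
\[
G^*(t)f=S(t)^*f+\int_0^tG^*(t-s)P\big[(\D S(s)^*f)W\big]\,ds .
\]
The bracket is $O(s^{-\frac12-\frac3{2p}})$ in $L^{3,\infty}$, and $G^*(\tau)P$ has norm $O(\tau^{-\frac12+\frac3{2q}})$ from $L^{3,\infty}$ to $L^q$. This gives \eqref{std} for $k=0$. The bound in $W^{1,\infty}$ and Case 1 follow as above. In Case 1 we use $\|B_W^*v\|_q\lesssim\|\nabla v\|_\infty$ for $\tau\le1$. For $\tau>1$ we write $PB_W^*v$ as the projection of a divergence, which is treated as before, plus a term bounded by $C|\nabla W||v|$. That term gives the same power $\tau^{-\frac32+\frac3{2q}}$, since $\nabla W\in L^{3/2,\infty}$.
\end{proof}

\section{$L^p$-$L^q$ estimates of $T(t)$ and $T^*(t)$}

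In this section we use only the following properties of $w$: it belongs to $W^{1,\infty}(\Omega)$, it has $\|w\|_{3,\infty}+\|\nabla w\|_{3/2,\infty}\lesssim\eta$, and outside $B_{2R_1}$ it equals a field $W$ satisfying (W1) and (W2). The flows of Theorem \ref{TH1} have these properties by Lemma \ref{L-W}(i).

By Lemma \ref{L-B}(ii), $\|\nabla T(t)\|_{12/11\to2}\lesssim t^{-9/8}$. Sobolev's inequality, the smoothing in Lemma \ref{L-B}(i) and interpolation give
\begin{equation}\label{loc}
\|T(t)PF\|_q+\|\nabla T(t)PF\|_r\lesssim t^{-9/8}\|F\|_{12/11},\qquad t\ge1,\quad q\ge6,\quad2\le r<\infty,
\end{equation}
and likewise for $T^*$.

Let $\varphi\in C_0^\infty(B_{4R_1})$ equal $1$ on $B_{3R_1}$. Let $\mathbb B$ be the Bogovski\u\i\ operator of the annulus $2R_1<|x|<4R_1$. It maps $W^{i,r}_0$ to $W^{i+1,r}_0$ for $i\ge0$, and $(W^{1,r'})^*$ to $L^r$ \cite{GHH}. Put
\[
\mathcal Zv=\varphi v-\mathbb B[\nabla\varphi\cdot v],\qquad Jv=v-\mathcal Zv .
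\]
If $v$ is solenoidal in $\R^3$, then $Jv$ is solenoidal and vanishes in $B_{2R_1}$.

\begin{lemma}\label{L-T}
Let $p\ge2$, $f\in\J^p(\R^3)$ and $z(t)=T(t)Jf-G(t)f$ in $\Omega$. Then
\[
\|z(t)\|_q+\|\nabla z(t)\|_r\lesssim t^{-\frac3{2p}}\Lambda(\sqrt t)\|f\|_p,\qquad t\ge2,\quad6\le q\le\infty,\quad2\le r<\infty .
\]
If $f\in\J^p(\Omega)$ is extended by zero, $Jf$ may be replaced by $f$. The same holds for $T^*$ and $G^*$ with $\Lambda$ replaced by $1$.
\end{lemma}

\begin{proof}
By density we may take $f$ in the domain of the generator of $G$, with $\|f\|_p=1$. Let $L=L_{\Rr,\omega}+B_W$. Then $v=G(t)f$ solves $\partial_tv+Lv+\nabla\pi=0$ with $\nabla\pi=-(I-P)B_Wv$, and $Jv(t)$ lies in the domain of $\mathcal L$. Hence
\[
z(t)=-\mathcal Zv(t)-\int_0^tT(t-s)PF(s)\,ds,\qquad F=\mathcal Z(Lv+\nabla\pi)-L\mathcal Zv .
\]
The field $F$ is supported in $\overline{B_{4R_1}}$. The commutator of $\varphi$ and $L$ has order one, so the properties of $\mathbb B$ give
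\[
\|F\|_\ell\lesssim\|v\|_{W^{1,\ell}(B_{4R_1})}+\|B_Wv\|_\ell,\qquad1<\ell<\infty .
\]
Thus $\|F(s)\|_p\lesssim s^{-1/2}$ for $s\le1$. For $s\ge1$, Proposition \ref{P-G} gives $\|F(s)\|_\ell+\|\mathcal Zv(s)\|_{W^{1,\ell}}\lesssim s^{-3/(2p)}\Lambda(\sqrt s)$, first for $\ell\ge6$ and then, by the compact support, for all $\ell<\infty$. For $s>t-1$ apply Lemma \ref{L-B}(i), and for $s<t-1$ apply \eqref{loc}. The claim follows because $\Lambda$ is nondecreasing and $\frac3{2p}<1<\frac98$. Finally, if $f\in\J^p(\Omega)$, then $f-Jf=\mathcal Zf$ has compact support and is covered by \eqref{loc}. The proof for the adjoint is identical.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TH1}]
Bounded time intervals are covered by Lemma \ref{L-B}(i).

\textbf{Step 1. Upper bounds for $p\ge2$.} For $k=0$ and $q\le6$ they follow from Lemma \ref{L-B}(ii) by duality. In all other cases they follow from Lemma \ref{L-T}, Proposition \ref{P-G} and \eqref{N}. In the same way $T^*$ satisfies the upper bound in \eqref{main} with $\Lambda$ replaced by $1$, which contains \eqref{main*}.

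\textbf{Step 2. Upper bounds for $p<2$.} If $q\le2$ and $k=0$, they follow from Step 1 by duality. If $\frac{12}{11}\le q\le2$ and $k=1$, we combine this with Lemma \ref{L-B}(ii) and the semigroup property.

Let $k=1$ and $q<\frac{12}{11}$. Choose $\ell\in(1,q)$ and put $\frac1r=\frac1\ell-\frac13$, so that $\frac32<r<2$. For $u=T(t)f$ we have $\|B_wu\|_{\ell,\infty}\lesssim\|\nabla u\|_r$. Duhamel's formula and \eqref{T0} give
\[
\|\nabla u(t)\|_q\lesssim t^{-\frac12}\|u(t/2)\|_q+\int_{t/2}^t(t-s)^{-\frac12-\frac32(\frac1\ell-\frac1q)}\|\nabla u(s)\|_r\,ds .
\]
Both norms on the right have just been estimated, and the required bound follows. The same argument applies to $T^*$. For $p<2<q$ we factor through $\J^2$ at time $t/2$.

\textbf{Step 3. Lower bounds.} Take a unit vector $e\perp b,e_1$. Let $\phi\in C^\infty_{0,\sigma}(\R^3)$ be a rotated copy of a fixed field, with $e\cdot(e^{\Delta}\phi)(0)=2$. Put $f=Q(-t)[\phi(\cdot/\sqrt t)]$. Then
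\[
S(t)f=(e^\Delta\phi)(\cdot/\sqrt t),\qquad\mathcal M_tf\lesssim1,\qquad\|f\|_p+\|Jf\|_p\lesssim t^{\frac3{2p}} .
\]
By \eqref{pt2} there is $c_0\in(0,1)$ such that $e\cdot G(t)f\ge\Theta(\cdot,t)$ in $B_{c_0\sqrt t}$. For $u=T(t)Jf$, Lemma \ref{L-T} with $p=2$ gives
\begin{equation}\label{six}
\|u-G(t)f\|_6\lesssim\Lambda(\sqrt t).
\end{equation}
Since $\Lambda(\rho)\le\rho^{1/8}$ for $\rho\ge1$, there is $\rho_0>R$ with the following property. For $\rho_0\le\rho\le c_0\sqrt t/2$, the mean of $e\cdot u$ over $\{\rho<|x|<2\rho\}$ is at least
\[
\Lambda(\sqrt t)\Big(\frac1{\Lambda(2\rho)}-C\rho^{-1/2}\Big)\ge\frac{\Lambda(\sqrt t)}{2\Lambda(2\rho)} .
\]
Let $t_0=(2\rho_0/c_0)^2$. We apply H\"older's inequality on each dyadic annulus and sum. Since $\Lambda$ is doubling, for $t\ge t_0$ we obtain
\[
\|u\|_q\gtrsim N^0_q(t),\qquad\big\|u/|x|\big\|_q\gtrsim N^1_q(t)\ \ (q<3),\qquad\|u\|_{L^q(\Omega\cap B_{2\rho_0})}\gtrsim\Lambda(\sqrt t).
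\]
As $u$ vanishes on $\partial\Omega$, Hardy's inequality for $q<3$ and Poincar\'e's inequality for $q\ge3$ give $\|\nabla u\|_q\gtrsim N^1_q(t)$. This completes the proof.
\end{proof}

\section{Large steady flows}

Following the idea of Sazonov \cite{Sa2}, we invert a convolution operator by a theorem of Wiener type. We use the Paley--Wiener lemma in the following form \cite[Theorem 0.7]{Pr}. Let $X$ be a Banach space and $K\in L^1(\R_+;\mathcal B(X))$, with Laplace transform $\hat K$. If $I+\hat K(\mu)$ is invertible for $\operatorname{Re}\mu\ge0$, then $I+K*$ has an inverse $I+K_1*$ with $K_1\in L^1(\R_+;\mathcal B(X))$.

\begin{proof}[Proof of Theorem \ref{TH2}]
If \eqref{main} holds, then $\|T(t)\|_{6\to\infty}\to0$, which excludes eigenvalues with $\operatorname{Re}\mu\ge0$. Conversely, assume that there are none.

Take $W$ from Lemma \ref{L-W}(ii). Its weight $\Lambda$ is comparable to $\max(1,\rho)^\alpha$. By Section 4, the semigroup $\tilde T$ in $\Omega$ with $B_W$ in place of $B_w$ satisfies \eqref{main}. The coefficients of $B=B_{w-W}$ vanish outside $\Omega'=\Omega\cap B_{2R_1}$. For $\|f\|_p=1$ and $g(t)=BT(t)f$,
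\begin{equation}\label{pert}
z(t):=T(t)f-\tilde T(t)f=-\int_0^t\tilde T(t-s)Pg(s)\,ds .
\end{equation}
Fix $p_0\in(1,p)$ with $p_0\le\frac{12}{11}$, and put $\gamma=\frac3{2p}-\frac\alpha2$ and $\gamma_0=\frac3{2p_0}-\frac\alpha2$. Then $\gamma_0>\max(1,\gamma)$. Fix a finite $r\ge\max(6,p)$, with $r\ge q$ if $q<\infty$. On $X=L^r(\Omega')$ let $K(t)=B\tilde T(t)P$, so that $\|K(t)\|\lesssim\min(t^{-1/2},t^{-\gamma_0})$.

\textbf{Step 1. Invertibility.} The unperturbed semigroup maps $\J^r$ into $W^{2,r}$ for $t>0$ \cite{Sh10}. By Rellich's theorem and Duhamel's formula, $B\tilde T(t):\J^r\to X$ is compact. As $\tilde T^*$ is strongly continuous, $K$ is norm continuous for $t>0$. So $K\in L^1(\R_+;\mathcal B(X))$.

Let $\operatorname{Re}\mu\ge0$ and $F\in X$. By \eqref{loc}, $u=\int_0^\infty e^{-\mu t}\tilde T(t)PF\,dt$ converges in $\J^6$ and in $\J^r$. It belongs to the domain of the generator, and $(\mu+\mathcal L)u=P(F+Bu)$. In particular $F\mapsto u$ is bounded into $W^{2,r}$, so the operator $\hat K(\mu):F\mapsto Bu$ is compact. If $F+\hat K(\mu)F=0$, then $(\mu+\mathcal L)u=0$, whence $u=0$ and $F=0$. By the Fredholm alternative, the Paley--Wiener lemma applies.

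\textbf{Step 2. Local decay.} By Lemma \ref{L-B}(i), $\|g(s)\|_p\lesssim s^{-1/2}$ for $s\le1$, and $\tilde g=g1_{\{t>1\}}$ is locally bounded in $X$. Applying $B$ to \eqref{pert}, we find $\|(\tilde g+K*\tilde g)(t)\|_r\lesssim(1+t)^{-\gamma}$. Conjugation by the weight $(\tau+t)^\gamma$ changes $K*$ by an operator whose norm in $L^\infty(0,t_1;X)$ is, for every $t_1$, at most
\[
\sup_{t>0}\int_0^t\|K(t-s)\|\,\Big|\Big(\frac{\tau+t}{\tau+s}\Big)^\gamma-1\Big|\,ds .
\]
This tends to zero as $\tau\to\infty$. Indeed, for $t-s\le(\tau+t)/2$ the second factor is $O(\min(1,(t-s)/\tau))$, and the rest of the integral is $O((\tau+t)^{\max(1,\gamma)-\gamma_0}\log(\tau+t))$. We fix a large $\tau$, apply $I+K_1*$ and absorb the error. This gives $\|g(t)\|_r\lesssim t^{-\gamma}$ for $t\ge1$.

\textbf{Step 3. Conclusion.} Splitting \eqref{pert} at $t/2$, we get for $t\ge2$
\[
\|\nabla^kz(t)\|_q\lesssim t^{-\frac3{2p_0}}N^k_q(t)\Big(1+\int_1^ts^{-\gamma}ds\Big)+t^{-\gamma}\Big(1+\int_1^ts^{-\frac3{2p_0}}N^k_q(s)\,ds\Big).
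\]
The first bracket is $O(t^{\gamma_0-\gamma})$. By \eqref{N} and $\frac3{2p_0}\ge\frac{11}8$, the second is $O(t^{\max(0,\frac3{2q}-\frac k2-\frac14)})$. So, by \eqref{N} again, both terms are $O(t^{-3/(2p)}N^k_q(t))$. This is the upper bound in \eqref{main}. For $(p,k,q)=(2,0,6)$ the same display gives $\|z(t)\|_6\lesssim t^{-\gamma}$. Hence \eqref{six} holds for $T$, and the lower bounds follow as before.
\end{proof}

\begin{remark}\rm\label{R-adj}
Under the conditions of Theorem \ref{TH2} we have $\|T^*(t)\|_{6\to12}\to0$ by duality, so $-\mathcal L^*$ also has no eigenvalue with $\operatorname{Re}\mu\ge0$ in $\J^6$. For $p\ge\frac{12}{11}$, $\tilde T^*$ satisfies the upper bound in \eqref{main} with $\Lambda=1$, by Lemma \ref{L-B}(ii) and Step 1 in Section 4. The proof above, with $p_0=\frac{12}{11}$ and $\alpha$ replaced by $0$, therefore gives \eqref{std} for $T^*$ when $p>\frac{12}{11}$ and $q\le3$.
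\end{remark}

\section{Stability in $L^3(\Omega)$}

\begin{proof}[Proof of Theorem \ref{TH3}]
We solve
\[
u(t)=T(t)u_0-\int_0^tT(t-s)P\Div(u\otimes u)(s)\,ds,
\]
where $T(t)P\Div$ is defined as the adjoint of $-\nabla T^*(t)$. By \eqref{main*} or Remark \ref{R-adj},
\[
\|T(t)P\Div F\|_8\lesssim t^{-\frac{11}{16}}\|F\|_4,\qquad\|T(t)P\Div F\|_3\lesssim t^{-\frac{11}{16}}\|F\|_{24/11}.
\]
Hence the integral is a bounded bilinear map for the norm $\sup_t(\|u\|_3+t^{5/16}\|u\|_8)$, and also for $\sup_tt^{5/16}\|u\|_8$ alone. Kato's iteration \cite{Ka} gives existence, continuity and uniqueness, with norm $O(\delta)$. Moreover,
\[
\|u(t)\|_3\le\|T(t)u_0\|_3+C\delta\int_0^1(1-s)^{-\frac{11}{16}}s^{-\frac5{16}}\|u(ts)\|_3\,ds .
\]
The first term tends to zero by density. Taking the upper limit, we get $\|u(t)\|_3\to0$.

For $3\le q\le8$ the decay follows by interpolation. For $q\ge8$ the semigroup property gives $\|T(t)P\Div F\|_q\lesssim t^{-7/8}N^0_q(t)\|F\|_4$ for all $t>0$. Since $N^0_q$ is nondecreasing,
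\[
\|u(t)-T(t)u_0\|_q\lesssim\delta^2N^0_q(t)\int_0^t(t-s)^{-\frac78}s^{-\frac58}\,ds\lesssim\delta^2t^{-\frac12}N^0_q(t).
\]
Together with \eqref{main} for $p=3$ this gives the upper bounds and, for small $\delta_*$, the lower bound at $q=\infty$.
\end{proof}

\section{Appendix}

The first lemma is the observation of Meyer \cite{Me} and Yamazaki \cite{Ya}.

\begin{lemma}\label{L-M}
Let $1<q_1<r<q_2<\infty$, and suppose that $\|F(s)\|_{q_i}\le s^{-1+\frac32(\frac1{q_i}-\frac1r)}$ for $s>0$ and $i=1,2$. Then $\|\int_0^\infty F(s)\,ds\|_{r,\infty}\lesssim1$.
\end{lemma}

\begin{proof}
Estimate $\int_0^\tau F$ in $L^{q_1}$ and $\int_\tau^\infty F$ in $L^{q_2}$. By Chebyshev's inequality, each of them exceeds $\tau^{-3/(2r)}$ only on a set of measure $O(\tau^{3/2})$.
\end{proof}

The next estimate is known; the argument is that of Galdi--Kyed \cite{GK2}.

\begin{lemma}\label{L-S}
For $1<r<3$ we have $|\cS\Div F|_r\le C_r\|F\|_{r,\infty}$, with $C_r$ independent of $\Rr$ and $\omega$.
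\end{lemma}

\begin{proof}
The bound in $L^{3r/(3-r),\infty}$ follows from Lemma \ref{L-M}. For $F\in C_0^\infty$ put
\[
z(t)=\int_0^te^{(t-s)\Delta}Q(-s)P\Div F\,ds=Q(-t)\int_0^tS(s)P\Div F\,ds .
\]
Maximal regularity for the heat equation gives $\int_0^\tau\|\nabla z\|_r^r\,dt\le C\tau\|F\|_r^r$, while $\|\nabla z(t)\|_r\to\|\nabla\cS\Div F\|_r$ as $t\to\infty$. Hence $\|\nabla\cS\Div F\|_r\le C\|F\|_r$, and we conclude by density and interpolation.
\end{proof}

Let $T_0$ be the semigroup for $w=0$. By \cite[Proposition 2.2 and Theorem 2.1]{H20}, for $1<p\le q<\infty$,
\begin{equation}\label{T0}
\|\nabla^kT_0(t)\|_{p\to q}\le C(\Omega,M,p,q)\,t^{-\frac k2-\frac32(\frac1p-\frac1q)}\qquad\text{if }k=0,\text{ or }q\le3,\text{ or }t\le1 .
\end{equation}
In $\R^3$ no restriction is needed. For $p<q$, interpolation allows data in $L^{p,\infty}$.

\begin{lemma}\label{L-B}
In $\Omega$ or $\R^3$, let $B$ be a first order operator with $|Bu|\le a_1|\nabla u|+a_0|u|$, where $a_0,a_1$ are bounded functions. Let $\mathcal T$ be generated by $-P(L_{\Rr,\omega}+B)$, with $|\Rr|+|\omega|\le M$.

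{\rm(i)} $\mathcal T$ satisfies \eqref{std} on bounded time intervals for all exponents.

{\rm(ii)} If $\|a_1\|_{3,\infty}+\|a_0\|_{3/2,\infty}$ is small in terms of $\Omega$ and $M$, then \eqref{std} holds for all $t>0$, $k=0,1$ and $\frac{12}{11}\le p\le q\le2$.

{\rm(iii)} If moreover the domain is $\R^3$ and $a_0=0$, it holds for $\frac{12}{11}\le p\le q\le6$.
\end{lemma}

\begin{proof}
By the Gagliardo--Nirenberg inequality and the semigroup property it suffices to treat $p=q$. Then (i) follows from \eqref{T0} by iterating
\[
u(t)=T_0(t)f-\int_0^tT_0(t-s)PBu(s)\,ds .
\]
For (ii) and (iii), interpolation reduces matters to $p=\frac{12}{11},2,6$. Take $r=\frac85,\frac{12}5,12$ respectively, and put $\frac1\ell=\frac1r+\frac13$ and $\gamma=\frac12+\frac32(\frac1p-\frac1r)$. Then $1<\ell<p$ and $\frac12<\gamma<1$. H\"older's and Sobolev's inequalities give $\|Bu\|_{\ell,\infty}\le\varepsilon\|\nabla u\|_{r,\infty}$ with $\varepsilon$ small.

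By (i), $y(t)=\sup_{s\le t}s^\gamma\|\nabla u(s)\|_{r,\infty}$ is finite. On $(0,t/2)$ we use $\|\nabla T_0(t-s)Pg\|_r\lesssim t^{-1}\|g\|_{\ell,\infty}$, and on $(t/2,t)$ we use \eqref{T0} and Lemma \ref{L-M}. This gives $y\lesssim\|f\|_p+\varepsilon y$, so $y\lesssim\|f\|_p$. Since $\frac32(\frac1\ell-\frac1p)=1-\gamma$,
\[
\|\nabla^ku(t)\|_p\lesssim\Big(t^{-\frac k2}+\int_0^t(t-s)^{-\frac k2-1+\gamma}s^{-\gamma}\,ds\Big)\|f\|_p\lesssim t^{-\frac k2}\|f\|_p .\qedhere
\]
\end{proof}

\end{document}
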